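\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The Khovanov mixed invariant without admissible cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Lipshitz-Sarkar's mixed invariant of nonorientable surfaces is well-defined, by expressing it through a null-homotopy which can be read off from any movie. The proof needs no hypothesis on the crosscap number.
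\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Ozsv\'ath-Szab\'o's mixed invariant of a $4$-manifold is a secondary invariant. One cuts the manifold into two pieces, each inducing the zero map on $\mathit{HF}^\infty$, and chases a diagram~\cite{OSz}. Lipshitz-Sarkar carried this construction over to Khovanov homology~\cite{LS}. The Lee and Bar-Natan deformations~\cite{Lee,BN} each assign to a link $L$ an exact sequence of modules over a polynomial ring $R[U]$,
\[
\cdots\to\cH^-(L)\to\cH^\infty(L)\to\cH^+(L)\xrightarrow{\ \partial\ }\cH^-(L)\to\cdots,
\]
and by an argument of Rasmussen's~\cite{Ras}, nonorientable cobordisms act by zero on $\cH^\infty$.

Write $I=[0,1]$, and let $F\subset I\times S^3$ be a cobordism from $L_0$ to $L_1$. An \emph{admissible cut} for $F$ yields a diffeomorphism of $I\times S^3$, equal to the identity near the boundary, which carries $F$ to a composition $F_1\circ F_0$ of two nonorientable cobordisms. After choosing this diffeomorphism and movies for $F_0$ and $F_1$, Lipshitz-Sarkar define a map $\cH^-(L_0)\to\cH^+(L_1)$ by
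\begin{equation}\label{eq:cut}
x\longmapsto \cH^+(F_1)(z),\qquad\text{where }\partial z=\cH^-(F_0)(x).
\end{equation}
Their main theorem~\cite[Theorem 5.5]{LS} concerns surfaces with crosscap number at least $3$. It says that, up to sign, this map is independent of all choices and is unchanged by diffeomorphisms of $I\times S^3$ rel boundary. Their proof, the only one we know of, connects any two admissible cuts. It uses connectivity of a complex of one-sided curves, deduced from generators for the mapping class groups of nonorientable surfaces, and an analysis of cuts in generic one-parameter families~\cite[Section 4]{LS}.

The purpose of this note is to prove the theorem without comparing cuts. We obtain a somewhat stronger statement.

\begin{theorem}\label{thm:main}
Consider the Bar-Natan deformation over any commutative ring $R$, or the Lee deformation over one in which $2$ is a unit. Every nonorientable cobordism $F\subset I\times S^3$ from $L_0$ to $L_1$, possibly disconnected and possibly decorated with stars, determines an $R[U]$-module map $\Phi_F\co\cH^-(L_0)\to\cH^+(L_1)$, up to an overall sign, with the following properties.
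\begin{enumerate}[label=(\arabic*)]
\item\label{it:diffeo} If a diffeomorphism of $I\times S^3$ fixes the boundary pointwise and takes $F$ to $F'$, then $\Phi_{F'}=\pm\Phi_F$.
\item\label{it:formal} We have $\partial\circ\Phi_F=\pm\cH^-(F)$, and $\Phi_{G\circ F}=\pm\cH^+(G)\circ\Phi_F$ for every cobordism $G$ starting at $L_1$.
\item\label{it:cut} For every admissible cut for $F$, and all further choices, the map~\eqref{eq:cut} is $\pm\Phi_F$.
\end{enumerate}
\end{theorem}

Parts~\ref{it:diffeo} and~\ref{it:cut} contain Lipshitz-Sarkar's theorem. They also show that it holds for crosscap number $2$, which answers~\cite[Question 2]{LS}. A surface with crosscap number $1$ has no admissible cut, and there the invariant appears to be new.

The idea is as follows. The complex $\cC^\infty$ retracts onto the span of Lee's generators. Applying this retraction at each frame of a movie gives an explicit null-homotopy of the cobordism map, and $\Phi_F$ is the part of this null-homotopy going from $\cC^-$ to $\cC^+$. The only obstruction to invariance under a movie move is a map between Lee generators of degree one less than the cobordism map. The surface involved in a movie move is a union of disks, and this forces the obstruction to vanish.

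We take as known Carter-Saito's movie moves~\cite{CS} and Bar-Natan's theory for oriented tangles~\cite{BN}, on which the original proof also rests. No result of~\cite{LS} is used. The retraction comes from Bar-Natan-Morrison's proof of Lee's theorem~\cite{BNM} (see also~\cite{Weh}), and tracking orientations through a movie is Rasmussen's idea~\cite{Ras}. The passage from $\RR^3$ to $S^3$ follows Morrison-Walker-Wedrich~\cite{MWW}. For their sweep-around move we use the filtration argument that Chen-Yang gave over $\mathbb{F}_2$~\cite{CY}, which avoids writing down any Reidemeister maps. Recently, Nahm used basepoint actions to construct a different refinement of the cobordism maps over $\mathbb{F}_2$~\cite{Nahm}. Like $\Phi$, it is nonzero on the standard $\RP^2$ with normal Euler number $-2$.

Lipshitz-Sarkar give two applications. The first~\cite[Theorem 1.1]{LS} also has a short proof, by classical methods, which we include.

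\begin{theorem}\label{thm:square}
The knot $3_1\#m(3_1)$ bounds connected surfaces $F,F'\subset B^4$, both of crosscap number $3$ and normal Euler number $-6$, so that $F\#S$ and $F'\#S'$ are non-isotopic for all $2$-knots $S,S'$, trivial or not. Moreover, $F$ has no standard $\RP^2$ summand of either sign, and cannot be produced by adding a $1$-handle to a connected surface.
\end{theorem}

The second, an exotic pair with boundary $12^n_{309}$, comes from a calculation of Hayden-Sundberg's~\cite{HS}. It does not depend on the mixed invariant, and we do not reprove it.

Section~\ref{sec:background} constructs the retraction, and Section~\ref{sec:moves} collects what we need about movies. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mixed}. Section~\ref{sec:comps} contains the computation for $\RP^2$ and the proof of Theorem~\ref{thm:square}.

\section{Background on the deformed complexes}\label{sec:background}

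Both deformations are specializations of the Frobenius algebra
\[
A=\ZZ[h,t][X]/(X^2-hX-t),\qquad \Delta(a)=(a\otimes1)(X\otimes1+1\otimes X-h),
\]
with counit $\epsilon(1)=0$, $\epsilon(X)=1$; see~\cite{Kho}. For the Bar-Natan theory, $(h,t)=(H,0)$ and $U=H$. For the Lee theory, $(h,t)=(0,T)$ and $U=T$. The cube of resolutions of a link diagram $D$ gives a complex $(\cC^-(D),d)$ of free $R[U]$-modules. Setting $\cC^\infty=U^{-1}\cC^-$, there is an exact sequence
\[
0\to\cC^-(D)\xrightarrow{\ \iota\ }\cC^\infty(D)\xrightarrow{\ \pi\ }\cC^+(D)\to0,
\]
whose homology sequence is the one in the introduction.

By the \emph{degree} of a generator we mean the number $|v|$ of $1$-resolutions at its vertex $v$. With this grading the complexes do not depend on an orientation. The usual homological grading for an orientation $o$ is $|v|-n_-(o)$, where $n_-(o)$ counts negative crossings.

In the Lee case, we adjoin $\sqrt T$. This replaces each $\cC^\bullet$ by $\cC^\bullet\oplus\sqrt T\,\cC^\bullet$, and the cobordism maps and $\partial$ act diagonally. So Theorem~\ref{thm:main} over $R[\sqrt T]$ implies the theorem over $R[T]$: compose $\Phi_F$ with the inclusion of, and the projection to, the first summand. Now, in both theories,
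\[
X^2-hX-t=(X-\lambda)(X-\mu),\qquad(\lambda,\mu)=(H,0)\text{ or }(\sqrt T,-\sqrt T),
\]
and $\lambda-\mu$ becomes a unit when $U$ is inverted.

For a point $p\in D$ away from the crossings, let $X_p$ multiply the label of the circle through $p$ by $X$. These are commuting chain maps. For a crossing $c$, let $\chi_c$ be the sum of the reversed saddles at $c$, each with the sign of the corresponding edge of the cube. It has degree $-1$, commutes with every $X_p$, and anticommutes with the part of $d$ coming from any other crossing. If $p$ and $q$ lie on opposite edges at $c$, then the formula for $\Delta$ shows that a saddle at $c$ followed by its reverse is $X_p+X_q-h$. Hence (compare~\cite[Lemma 2.3]{HN})
\begin{equation}\label{eq:slide}
d\chi_c+\chi_cd=X_p+X_q-h.
\end{equation}

Give $\RR^2\setminus D$ the checkerboard shading whose unbounded region is white.

\begin{lemma}\label{lem:retract}
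There are endomorphisms $P$ and $\xi$ of $\cC^\infty(D)$, of degrees $0$ and $-1$, which commute with every $X_p$ and satisfy
\[
P^2=P,\qquad dP=Pd=0,\qquad \xi P=P\xi=0,\qquad d\xi+\xi d=\Id-P.
\]
The image of $P$ has a basis $\{e_o\}$ indexed by the orientations of $D$. The operator $X_p$ acts on $e_o$ by $\lambda$ if $o$ has black on its left at $p$, and by $\mu$ otherwise. The degree of $e_o$ is $n_-(o)$, and the parity of this number is independent of $o$.
\end{lemma}

\begin{proof}
Label circles by the idempotents $e_\lambda=(X-\mu)/(\lambda-\mu)$ and $e_\mu=1-e_\lambda$. Then $\cC^\infty(D)$ is a direct sum of subcomplexes $C_\kappa$, the joint eigenspaces of the $X_p$, indexed by the colorings $\kappa$ of the edges of $D$ by $\lambda$ and $\mu$. The summand $C_\kappa$ has one generator for each resolution whose circles are all monochromatic.

Suppose $\kappa$ gives the same color to two opposite edges at some crossing, and choose such a crossing $c$. The right side of~\eqref{eq:slide} acts on $C_\kappa$ by a unit $u=\pm(\lambda-\mu)$. On $C_\kappa$, put $P=0$ and $\xi=u^{-1}\chi_c$.

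Otherwise, the color changes whenever a strand passes through a crossing, as does the side of the strand which is black. So the rule in the statement is a bijection between these colorings and the orientations $o$. The only resolution with monochromatic circles is the oriented resolution for $o$, which has degree $n_-(o)$. Thus $C_\kappa$ has a single generator $e_o$. On it, put $P=\Id$ and $\xi=0$.

Finally, reversing one component changes the signs of an even number of crossings, and so preserves the parity of $n_-$.
\end{proof}

In particular, a cycle $z\in\cC^\infty(D)$ with $Pz=0$ is the boundary $d\xi z$.

\section{Behavior under movie moves}\label{sec:moves}

Cobordisms are products near the boundary, and isotopies are rel boundary. A generic cobordism in $I\times S^3$ misses the arc $\alpha=I\times\{\infty\}$ and is described by a \emph{movie}, a sequence of diagrams related by planar isotopies, Reidemeister moves, births, deaths, and saddles. Each step has a chain map on $\cC^-$, defined without reference to orientations~\cite{BN}. For a movie $M$, let $f_M$ be the composite of these maps and $r(M)$ the sum of their degrees. We write $M_2M_1$ for $M_1$ followed by $M_2$. Oriented steps preserve the usual homological grading. So, if an orientation of the surface of $M$ induces $o$ and $o'$ on the first and last frames, then
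\begin{equation}\label{eq:degree}
r(M)=n_-(o')-n_-(o).
\end{equation}

The cobordisms in~\cite{LS} may carry marked points, called stars, which act by $2X_p-h$. This is also the map for splitting off a small circle at $p$ and merging it back, that is, for connected sum with a standard torus. Replacing each star by such a summand is well-defined up to isotopy, and changes neither the chain maps nor orientability. So, from now on there are no stars.

\begin{definition}
Let $\Omega\subset\RR^2$ be a disjoint union of closed disks. A movie is \emph{small} (over $\Omega$) if it is constant outside $\Omega$ and the part of its surface lying over $\Omega$ is a disjoint union of disks. A linear map between the complexes of two diagrams which agree outside $\Omega$ is \emph{supported in $\Omega$} if it commutes with $X_p$ for all $p$ outside $\Omega$.
\end{definition}

A single Reidemeister move, birth, death, or saddle is small, and its map is supported in the disk where it happens. We quote three results.

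\begin{enumerate}[label=(Q-\arabic*)]
\item\label{q:CS} Movies of isotopic cobordisms in $I\times\RR^3$, orientable or not, are related by planar isotopies of frames, exchanges of consecutive steps occurring in disjoint disks, and the fifteen movie moves~\cite{CS}. The two sides of each movie move are isotopic small movies over one disk, as one sees from the list in~\cite[Section 8]{BN}.
\item\label{q:BN} The complexes and maps are induced from formal complexes and maps for tangles, compatibly with planar gluing. Morphisms of formal complexes are matrices of integer combinations of surfaces lying over the disk containing the tangle. Isotopic oriented tangle cobordisms give maps which agree up to sign and homotopy~\cite[Sections 5 and 8]{BN}.
\item\label{q:simple} A bigrading-preserving homotopy equivalence from the formal complex of a braid to itself is homotopic to $\pm\Id$~\cite[Definition 8.5 and the lemmas after it]{BN}.
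\end{enumerate}

A generic isotopy in $I\times S^3$ crosses $\alpha$ finitely many times. Up to isotopy in $I\times\RR^3$, each crossing inserts a \emph{sweep-around movie}~\cite[Section 1]{MWW}. In this movie, a diagram is viewed as the closure of a tangle $Q$ with two ends, and the closing arc passes over $Q$ and returns under it, or vice versa.

\begin{lemma}\label{lem:sweep}
The map on $\cC^-$ induced by a sweep-around movie is homotopic to $\pm\Id$.
\end{lemma}

\begin{proof}
It suffices to work over $\ZZ[h,t]$. Filter the complex of each frame by the partially ordered set of resolutions $v$ of the crossings of $Q$. The Reidemeister I and II maps in the movie preserve $v$.

Each Reidemeister III move slides the arc across one crossing of $Q$. Resolving that crossing exhibits the two local complexes as cones of saddle maps $s\co B_0\to B_1$ and $s'\co B_0'\to B_1'$. Sliding the arc across the resolutions gives homotopy equivalences $w_i\co B_i\to B_i'$. By~\ref{q:BN}, applied to a union of two disks, $s'w_0\simeq\pm w_1s$. So there is a filtered homotopy equivalence of cones with diagonal entries $w_0$ and $\pm w_1$. By~\ref{q:simple}, it agrees with the Reidemeister III map up to sign and homotopy, and we use it instead.

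The composite $\phi$ of all the maps is now filtered and has degree $0$. The first and last frames have no crossings besides those of $Q$, so $\phi$ preserves $v$. Its entry $\phi_v$ is a homotopy equivalence of complexes with zero differential. That is, $\phi_v$ is an automorphism of $A^{\otimes k}$, where $k$ is the number of circles, and it preserves the quantum grading.

On any one of these circles choose a point $p\in Q$ away from the Reidemeister moves. The diagonal entries of the maps commute with $X_p$, except at the two moments when the arc crosses $p$. At those moments $X_p$ is exchanged with $h-X_p$, up to the homotopy~\eqref{eq:slide}, which preserves $v$. Hence $\phi_v$ commutes with $X_p$. It is therefore multiplication by a unit of quantum degree $0$ in the ring $A^{\otimes k}$. As $h$, $t$, and $X$ have negative quantum degree, this unit is $\pm1$. Since $\phi$ commutes with the edge maps, which are nonzero, the sign is independent of $v$.
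\end{proof}

Let $\tau$ be the diffeomorphism of $I\times S^3$ which rotates the slices in a thin collar of $\{0\}\times S^3$ through one full turn about the axis of projection. The next lemma adapts~\cite[Section 4.2]{MWW}.

\begin{lemma}\label{lem:diffeo}
If $\Psi$ is a diffeomorphism of $I\times S^3$ fixing the boundary pointwise, then $\Psi(F)$ is isotopic to $F$ or to $\tau(F)$.
\end{lemma}

\begin{proof}
Homotopic arcs in a $4$-manifold are isotopic, so we can isotope $\Psi$ to be the identity on $\alpha$ and near the boundary. Its derivative normal to $\alpha$ then gives a class in $\pi_1(\mathrm{SO}(3))=\ZZ/2$, and $\tau$ gives the generator. So $\Psi$ is isotopic to $\Psi_0\tau^j$, where $j\in\{0,1\}$ and $\Psi_0$ is the identity near $\alpha$ and near the boundary. Thus $\Psi_0$ is supported in a $4$-ball. Conjugating $\Psi_0$ by an isotopy which shrinks this ball until it misses $\tau^j(F)$, we see that $\Psi_0\tau^j(F)$ is isotopic to $\tau^j(F)$.
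\end{proof}

\begin{proposition}\label{prop:moves}
Suppose a diffeomorphism fixing the boundary pointwise takes $F$ to $F'$. Then any movies for $F$ and $F'$ are related by planar isotopies of frames, insertions and deletions of full rotations of the plane, and replacements of a submovie $N$ by a movie $N'$ of the following kind. We have $r(N)=r(N')$ and
\begin{equation}\label{eq:g}
f_N-\eta f_{N'}=dg+gd
\end{equation}
for some sign $\eta$ and some map $g$ of degree $r(N)-1$ between the complexes $\cC^-$. Further, either
\begin{enumerate}[label=(\alph*)]
\item\label{it:small} $N$ and $N'$ are small over some $\Omega$, and $g$ is supported in $\Omega$; or
\item\label{it:sweep} one of $N,N'$ is a sweep-around movie and the other is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
A movie for $\tau(F)$ is a full rotation followed by a movie for $F$. So, by Lemma~\ref{lem:diffeo}, we need only consider sweep-arounds and the moves in~\ref{q:CS}. Lemma~\ref{lem:sweep} handles the former. Steps in disjoint disks commute up to sign, so for an exchange we take $g=0$. For a movie move, the surface over $\Omega$ can be oriented, whether or not $F$ can. Then~\ref{q:BN} supplies $g$, which is built from surfaces over $\Omega$ and so is supported in $\Omega$.
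\end{proof}

\section{The mixed invariant}\label{sec:mixed}

Both the existence and the invariance of $\Phi$ come from the following observation.

\begin{lemma}\label{lem:key}
Let $N$ be a movie from $D$ to $D'$ which is small over $\Omega$, and let $\theta\co\cC^\infty(D)\to\cC^\infty(D')$ be supported in $\Omega$. If $e_{o'}$ has nonzero coefficient in $P\theta e_o$, then $o$ and $o'$ are induced by an orientation of the surface of $N$. In particular, if $\theta$ has degree $r(N)-1$ then $P\theta P=0$.
\end{lemma}

\begin{proof}
For $p$ outside $\Omega$, the map $P\theta$ commutes with $X_p$. Since $\lambda-\mu$ is a unit, $X_p$ has the same eigenvalue on $e_o$ and $e_{o'}$. The checkerboard shadings agree outside $\Omega$, so $o$ and $o'$ agree there too. Hence they orient the union of a collar of the boundary of the surface and the product part outside $\Omega$. The rest of the surface consists of disks, over which any orientation extends. By~\eqref{eq:degree}, the degrees of $e_{o'}$ and $e_o$ then differ by exactly $r(N)$, which gives the last claim.
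\end{proof}

Let $M$ be a movie whose steps induce the maps $f_1,\dots,f_n$ on $\cC^\infty$. Put
\[
\bar f_i=Pf_iP,\qquad k_i=f_i\xi+\xi f_iP.
\]
By Lemma~\ref{lem:retract}, $dk_i+k_id=f_i(\Id-P)+(\Id-P)f_iP=f_i-\bar f_i$. Define
\begin{equation}\label{eq:K}
\bar f_M=\bar f_n\cdots\bar f_1,\qquad
K_M=\sum_{i=1}^n f_n\cdots f_{i+1}\,k_i\,\bar f_{i-1}\cdots\bar f_1.
\end{equation}
Telescoping the sum, and splitting it in two, give respectively
\begin{align}
dK_M+K_Md&=f_M-\bar f_M,\label{eq:homotopy}\\
K_{M_2M_1}&=f_{M_2}K_{M_1}+K_{M_2}\bar f_{M_1}.\label{eq:concat}
\end{align}
Multiplying~\eqref{eq:homotopy} by $P$ on both sides shows that $\bar f_M=Pf_MP$.

\begin{lemma}\label{lem:vanish}
If the surface of $M$ is nonorientable then $\bar f_M=0$.
\end{lemma}

\begin{proof}
Otherwise there are orientations $o_0,\dots,o_n$ of the frames so that, for each $i$, $e_{o_i}$ has nonzero coefficient in $\bar f_ie_{o_{i-1}}$. Each pair $o_{i-1},o_i$ extends over the corresponding step. This is clear for a planar isotopy, and is Lemma~\ref{lem:key} for the other steps. Together these extensions orient the surface.
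\end{proof}

So, for a nonorientable surface, $K_M$ is a null-homotopy of $f_M$ on $\cC^\infty$. Since $f_M$ preserves $\cC^-$, we have $\pi f_M\iota=0$, and so $\pi K_M\iota$ anticommutes with $d$.

\begin{definition}\label{def:mixed}
For a movie $M$ of a nonorientable cobordism from $L_0$ to $L_1$, let $\Phi_M\co\cH^-(L_0)\to\cH^+(L_1)$ be the map induced by $\pi K_M\iota$.
\end{definition}

The crossings chosen in the construction of $\xi$ do not matter. Indeed, when~\eqref{eq:K} is evaluated on a cycle, $\xi$ is applied only to cycles and is followed only by chain maps. For a cycle $z$ and another choice $\xi'$, the element $(\xi-\xi')z$ is a cycle killed by $P$, hence a boundary.

Planar isotopies induce isomorphisms which commute with $P$ and carry one choice of $\xi$ to another. So, planar isotopies of the intermediate frames do not change $\Phi_M$. Inserting a step whose map is the identity, such as a full rotation or a constant step, does not change $K_M$, because $\xi P=0$. In particular, we may assume that every submovie below has at least one step.

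\begin{proposition}\label{prop:invt}
Let $M=M_2NM_1$ and $M'=M_2N'M_1$ be movies of nonorientable cobordisms, with $N$, $N'$, $\eta$, and $g$ as in Proposition~\ref{prop:moves}. Then $\Phi_M=\eta\Phi_{M'}$.
\end{proposition}

\begin{proof}
Extend $g$ to $\cC^\infty$. Multiplying~\eqref{eq:g} by $P$ on both sides gives $\bar f_N=\eta\bar f_{N'}$. So, by~\eqref{eq:g} and~\eqref{eq:homotopy}, the map
\[
\theta=K_N-\eta K_{N'}-g
\]
anticommutes with $d$. It has degree $r(N)-1$, and we claim that $P\theta P=0$. In case~\ref{it:small}, $\theta$ is supported in $\Omega$, because $P$ and $\xi$ commute with every $X_p$, so Lemma~\ref{lem:key} applies. In case~\ref{it:sweep}, $\theta$ is an endomorphism of degree $-1$, while the degrees of the $e_o$ all have the same parity.

Let $x$ be a cycle in the complex $\cC^-$ of the first frame, and put $y=K_{M_1}x$ and $a=\bar f_{M_1}x$. Then $a+dy=f_{M_1}x$ by~\eqref{eq:homotopy}. Expand $K_M$ and $K_{M'}$ using~\eqref{eq:concat}. The terms containing $K_{M_2}$ cancel, leaving
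\begin{align*}
(K_M-\eta K_{M'})x
&=f_{M_2}\bigl((f_N-\eta f_{N'})y+(K_N-\eta K_{N'})a\bigr)\\
&=f_{M_2}\bigl((dg+gd)y+ga+\theta a\bigr)\\
&=f_{M_2}\bigl(dgy+gf_{M_1}x+\theta a\bigr).
\end{align*}
The first of the three terms is a boundary, and the second lies in $\cC^-$. Since $a=Pa$ is a cycle, $\theta a$ is a cycle killed by $P$, so it too is a boundary. Hence all three terms vanish in $\cH^+(L_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_F=\Phi_M$ for any movie $M$ of $F$. By Propositions~\ref{prop:moves} and~\ref{prop:invt}, this is well-defined up to sign and satisfies~\ref{it:diffeo}.

For a cycle $x\in\cC^-$, Formula~\eqref{eq:homotopy} and Lemma~\ref{lem:vanish} give $dK_Mx=f_Mx$. That is, $\partial\Phi_M[x]=[f_Mx]$. If $M'$ is a movie for $G$, then $K_{M'M}=f_{M'}K_M$ by~\eqref{eq:concat} and Lemma~\ref{lem:vanish}. This proves~\ref{it:formal}.

Finally, suppose an admissible cut carries $F$ to $F_1\circ F_0$. By~\ref{it:formal}, we may take $z=\pm\Phi_{F_0}(x)$ in~\eqref{eq:cut}, with a sign independent of $x$. So that map is $\pm\cH^+(F_1)\circ\Phi_{F_0}=\pm\Phi_{F_1\circ F_0}$, which is $\pm\Phi_F$ by~\ref{it:diffeo}.
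\end{proof}

\section{A computation, an application, and a question}\label{sec:comps}

\subsection{The standard projective plane}
The standard $\RP^2$ with normal Euler number $-2$ has a movie with five steps: a birth, a Reidemeister I move creating a negative crossing, a saddle after which the crossing is positive, a Reidemeister I move removing it, and a death. The two frames with a crossing have complexes $\Delta\co A\to A\otimes A$ and $m\co A\otimes A\to A$, where $m$ is multiplication. Up to sign, $f_2f_1(1)=1\otimes1$, the saddle $f_3$ is $\Delta$ in degree $0$ and $m$ in degree $1$, and $f_5f_4=\epsilon\otimes\epsilon$ in degree $0$.

The saddle kills $P(1\otimes1)=e_\lambda\otimes e_\mu+e_\mu\otimes e_\lambda$, and $\xi=0$ on crossingless frames. So only the term $i=2$ contributes to~\eqref{eq:K}. The element $y=\xi(1\otimes1)$ satisfies $\Delta y=e_\lambda\otimes e_\lambda+e_\mu\otimes e_\mu$, and hence
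\[
\pm\Phi_{\RP^2}(1)=(\epsilon\otimes\epsilon)\Delta y=\frac{2}{(\lambda-\mu)^2}.
\]
This is $2H^{-2}$ in the Bar-Natan theory and $(2T)^{-1}$ in the Lee theory, so it is nonzero whenever $2\neq0$ in $R$. By contrast, the invariant vanishes on closed, connected surfaces of crosscap number at least $3$~\cite[Section 6.3]{LS}.

\subsection{Surfaces bounded by the square knot}
We use intersection forms of branched double covers, as Hayden-Kim-Miller-Park-Sundberg did for Seifert surfaces~\cite{HKMPS}. (The signature formula below is applied to a different surface in~\cite[Section 7.1]{LS}.) Let $G\subset B^4$ be a connected surface bounded by a knot $J$, with normal Euler number $e(G)$ and branched double cover $\Sigma(G)$. Then
\begin{equation}\label{eq:GL}
b_2(\Sigma(G))=b_1(G),\qquad \sigma(\Sigma(G))=\sigma(J)-e(G)/2,
\end{equation}
by~\cite[Lemma 1]{GiL} and~\cite{GoL}, respectively. If $G$ is pushed in from $S^3$, the intersection form of $\Sigma(G)$ is the Gordon-Litherland form of $G$~\cite{GoL}.

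\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $F$ be the boundary sum of the M\"obius band with three half-twists bounded by the right-handed trefoil and the genus one Seifert surface of the left-handed trefoil, pushed into $B^4$. Let $F'$ be the connected sum of a ribbon disk for $3_1\#m(3_1)$ with three standard projective planes of normal Euler number $-2$. Both have crosscap number $3$ and normal Euler number $-6$. By~\eqref{eq:GL}, $\Sigma(F)$ is positive definite. This fixes the signs of the Gordon-Litherland forms of the two summands, so the intersection form is
\[
\langle3\rangle\oplus\begin{pmatrix}2&1\\1&2\end{pmatrix}.
\]
This form does not represent $\pm1$.

The branched double cover of a $2$-knot has $b_2=0$, so summing with a $2$-knot does not change the form on $H_2$ modulo torsion. A standard projective plane has branched double cover $\pm\mathbb{C}\mathrm{P}^2$, so such a summand gives a class of square $\pm1$. Hence $F\#S$ has no such summand, and in particular it is not isotopic to $F'\#S'$.

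If $F$ came from a connected surface $F''$ by adding a $1$-handle, then $b_1(F'')=1$ and $e(F'')=-6$. By~\eqref{eq:GL}, $\Sigma(F'')$ would have $b_2=1$ and signature $3$, which is impossible.
\end{proof}

\subsection{A question}
Since $\Phi$ is nonzero on a closed surface, one can ask whether it sees the embedding.

\begin{question}
In the Bar-Natan theory over $\ZZ$, is $\Phi_F(1)=\pm2H^{-2}$ for every smoothly embedded projective plane $F\subset I\times S^3$ with normal Euler number $-2$?
\end{question}

\end{document}
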